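# Inductive limits of semiprojective C\*-algebras beyond trivial shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thiel proved that separable C\*-algebras of trivial shape are inductive limits of projective C\*-algebras. For these algebras, this answers Blackadar's question on semiprojective approximation. We answer the question for all HNN extensions, amalgamated free products and free-group crossed products of limits of one-dimensional NCCW complexes, and for everything they shape dominate. In particular, $C(S^2)$ and $C(\mathbb T^2)$ are inductive limits of semiprojective C\*-algebras. We also sharpen the generator bounds in Thiel's theorem. Finally, we give a separable C\*-algebra that is not an inductive limit of algebras with the local lifting property.

## 1. Introduction

Let $\mathcal S$ be the class of sequential inductive limits of separable semiprojective C\*-algebras. Blackadar [B, 4.4] asked whether $\mathcal S$ contains every separable C\*-algebra. The best previous results known to me are the following.

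* Building on Loring and Shulman [LS], Thiel proved that a separable $A$ has trivial shape if and only if it is an inductive limit of projective algebras [T1, Theorem 4.4]. These can be taken with at most $\operatorname{gen}(A)+1$ self-adjoint generators. His construction of surjective connecting maps uses infinitely many generators.
* The class $\mathcal S$ is closed under shape domination. It contains every separable, stable, nuclear, homotopy symmetric UCT algebra *with torsion-free $K_0$* [T2].
* One-dimensional NCCW complexes are semiprojective [ELP], and UCT Kirchberg algebras lie in $\mathcal S$ [E].

A semiprojective commutative algebra has spectrum of dimension at most one [ST]. To my knowledge, Blackadar's question was open even for $C(S^2)$ and $C(\mathbb T^2)$.

By a *complex* we mean a unital one-dimensional NCCW complex
$$\{(g,z)\in C([0,1],Q)\oplus Q_0:\ g(0)=\gamma_0(z),\ g(1)=\gamma_1(z)\},\tag{1}$$
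where $Q,Q_0$ are finite-dimensional and $\gamma_0,\gamma_1$ are unital homomorphisms. Let $\mathcal N$ be the class of sequential limits of complexes with unital connecting maps. It contains $C(X)$ for every compact metric $X$ with $\dim X\le1$, all unital AF and A$\mathbb T$ algebras, and the Jiang–Su algebra.

Let $A_0$ and $C_i$ be unital, and let $r_i,s_i:C_i\to A_0$ be countably many homomorphisms, not necessarily unital or injective. The *HNN extension* is the universal unital C\*-algebra generated by a unital image of $A_0$ and partial isometries $u_i$ with
$$u_i^*u_i=s_i(1),\qquad u_is_i(c)u_i^*=r_i(c)\quad(c\in C_i).$$
We write $A^+$ for the forced unitization of $A$.

**Theorem A.** *The following algebras belong to $\mathcal S$, and so does every separable C\*-algebra shape dominated by one of them:*

1. *every HNN extension with $A_0,C_i\in\mathcal N$;*
2. *every full unital amalgamated free product $A_1*_CA_2$ with $A_1,A_2,C\in\mathcal N$;*
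3. *every full crossed product $A\rtimes\mathbb F$, where $A^+\in\mathcal N$ and $\mathbb F$ is a countable free group.*

*The connecting maps can be chosen surjective.*

Trivial shape is the case of domination by the zero algebra.

**Corollary B.** *The class $\mathcal S$ contains:*

1. *$C(S^2)$, $C(\mathbb T^2)$, every $C(X)\rtimes\mathbb F$ with $X$ compact metric of dimension at most one, and the full C\*-algebras of all Baumslag–Solitar groups;*
2. *every separable, stable, nuclear, homotopy symmetric UCT algebra, with no restriction on K-theory. This includes the stabilized suspension of every separable nuclear UCT algebra.*

For trivial shape itself, we strengthen [T1, Theorem 4.4]. Let $P_n$ be the universal C\*-algebra on $n$ self-adjoint contractions, which is projective.

**Theorem C.** *Let $A$ be a quotient of a separable projective algebra $P$. Then $A$ has trivial shape if and only if it is an inductive limit of copies of $P$. If $A$ has trivial shape and $n=\operatorname{gen}(A)<\infty$, then $A$ is a limit of copies of $P_n$. It is also a limit of copies of $P_{2n}$ with surjective connecting maps.*

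Projective algebras have the local lifting property (LLP) and zero K-theory. The next theorem shows that neither feature can be retained for arbitrary algebras.

**Theorem D.** *Let $\Gamma=\mathbb Z^4\rtimes\mathrm{Sp}_4(\mathbb Z)$. In every inductive sequence with limit $C^*(\Gamma)$, all but finitely many terms fail the LLP and have $K_0$ of infinite rank.*

This is stronger than failure of the LLP for the limit. For example, $C^*(\mathbb F_2\times\mathbb F_2)$ fails the LLP [Ro, I], but it is a limit of algebras with the lifting property [ES].

We do not settle Blackadar's question in general. By Theorem D, a positive answer would require semiprojective algebras that fail the LLP and have $K_0$ of infinite rank. Also, [T1, Question 6.1] asks for $n+1$ generators with surjective maps, whereas Theorem C gives $2n$.

**Method.** The approximations in [LS, T2] weaken relations to norm inequalities. We weaken them to conditions on supports, which are invariant under reparametrizing an interval. These conditions lift after supports are shrunk. Shrinking is a limit of automorphisms, and we show that this is enough for semiprojectivity.

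## 2. Preliminaries and proof of Theorem C

In lifting problems, $J_1\subset J_2\subset\cdots$ are ideals of $B$ and $J=\overline{\bigcup J_n}$. "Eventually" means "in $B/J_n$ for all large $n$". An endomorphism $\alpha$ of $H$ is *semiprojective* if $\psi\alpha$ eventually lifts for every homomorphism $\psi:H\to B/J$. The algebra $H$ is semiprojective if its identity map is.

We use these standard facts [B, L]:

* Projections eventually lift.
* A partial isometry eventually lifts with prescribed lifts of its initial and final projections.
* Two unital homomorphisms from a finite-dimensional algebra that agree modulo $J$ are eventually conjugate by a unitary congruent to $1$ modulo $J$.

We also use the following results.

**(I)** [T1, Proposition 3.5] Let $\varphi_i:D_i\to A$ be a family of homomorphisms of separable algebras. Suppose that for every $i$, every $\varepsilon>0$ and all finite sets $X\subset D_i$, $Y\subset\ker\varphi_i$, $Z\subset A$, there are $j$ and $\psi:D_i\to D_j$ such that, up to $\varepsilon$,
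$$\varphi_j\psi=\varphi_i\text{ on }X,\qquad \psi=0\text{ on }Y,\qquad Z\subset\varphi_j(D_j).$$
Then $A$ is an inductive limit of a sequence of the $D_i$.

**(II)** [T1, Theorem 2.3] Let $D$ be semiprojective and $\varphi:D\to\varinjlim A_m$. For large $m$, there are homomorphisms $D\to A_m$ that lift $\varphi$ up to $\varepsilon$ on a given finite set. By increasing $m$, we can also make them small on a given finite subset of $\ker\varphi$.

**(III)** The class $\mathcal S$ is closed under sequential limits [T1, Theorem 3.12] and under shape domination [T2, Theorem 4.4]. If $A^+\in\mathcal S$, then $A\in\mathcal S$ [T2, §4]. Connecting maps can always be made surjective [T1, Proposition 4.8].

Put $A_\infty=\prod_nA/\bigoplus_nA$.

**Lemma 2.1.** *A separable algebra $A$ belongs to $\mathcal S$ in each of the following cases.*

* *(a) There are separable semiprojective algebras $H_n$ and homomorphisms $j:A\to\prod H_n/\bigoplus H_n$ and $k_n:H_n\to A$ such that $(k_n)\circ j$ is the constant embedding $A\to A_\infty$.*
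* *(b) The constant embedding factors as $A\xrightarrow{j}A'\xrightarrow{k}A_\infty$ with $A'\in\mathcal S$.*
* *(c) $A$ is unital and $M_2(A)\in\mathcal S$.*

*Proof.* For (a) and (b), apply (I) to all homomorphisms $\varphi:D\to A$ with $D$ separable and semiprojective.

In (a), lift $j\varphi$ to homomorphisms $D\to H_n$, and use $(H_n,k_n)$ for large $n$.

In (b), write $A'=\varinjlim D_m$ with $D_m$ semiprojective. Apply (II) to $j\varphi$, taking $m$ so large that the image of $D_m$ nearly contains $j(Z)$. Lift $D_m\to A'\to A_\infty$ to a sequence of homomorphisms $D_m\to A$, and take a late term.

For (c), write $M_2(A)=\varinjlim D_m$ with semiprojective terms and surjective maps, and lift the matrix units $e_{ij}$. Replace $D_m$ by $D_m^+/\langle1-e_{11}-e_{22}\rangle$. The limit is unchanged. The terms remain semiprojective, because a projection in $J$ eventually vanishes. Now $D_m=M_2(D_m')$ and $A=\varinjlim D_m'$. Each $D_m'$ is semiprojective: given a unital $\psi:D_m'\to B/J$, lift $\mathrm{id}_{M_2}\otimes\psi$ and conjugate the lifted matrix units to the standard ones. ∎

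**Proof of Theorem C.** A limit of copies of $P$ has trivial shape by [T1, Theorem 4.4]. Conversely, suppose that $A$ has trivial shape. By the same theorem, $A=\varinjlim D_m$ with $D_m$ projective.

Let $p:P\to A$ be surjective, and lift $D_m\to A$ to $\beta_m:D_m\to P$. Let $\alpha:P\to D_m$ be an approximate lift of $p$ as in (II). The endomorphisms $\beta_m\alpha$ verify (I) for the one-element family $(P,p)$. So $A$ is a limit of copies of $P$.

In particular, $A=\varinjlim(P_n,\gamma_k)$. Denote the generators of $P_{2n}$ by $x_i,y_i$, and identify $P_n$ with $C^*(x_1,\dots,x_n)$. For $0\le\varepsilon\le1$ define
$$\delta_{k,\varepsilon}(x_i)=(1-\varepsilon)\gamma_k(x_i)+\varepsilon y_i,\qquad \delta_{k,\varepsilon}(y_i)=\varepsilon x_i .$$
Then $A=\varinjlim(P_{2n},\delta_{k,0})$. For $\varepsilon>0$, the range of $\delta_{k,\varepsilon}$ contains all the $x_i$, and hence all the $y_i$. Also $\delta_{k,\varepsilon}\to\delta_{k,0}$ pointwise as $\varepsilon\to0$.

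Choose $\varepsilon_k>0$ recursively so small that the identity maps give an approximate intertwining of the two systems [R, §2.3]. Then $A\cong\varinjlim(P_{2n},\delta_{k,\varepsilon_k})$. ∎

## 3. A criterion for semiprojectivity

The next proof uses Loring's reduction to corona algebras [L] and a folding construction of the kind used by Manuilov and Thomsen [MT].

**Proposition 3.1.** *Let $\alpha$ be a semiprojective endomorphism of a separable algebra $H$. Suppose there is a point-norm continuous path of endomorphisms $(\theta_s)_{s\ge0}$ with $\theta_s\alpha\to\mathrm{id}_H$ pointwise as $s\to\infty$. Then $H$ is semiprojective.*

*Proof.* Let $\psi:H\to B/J$. We may assume that $B$ is separable. Let $\tau:B/J\to M(J)/J$ be the Busby map. The algebra $B/J_n$ is the pullback of $M(J)/J_n$ and $B/J$ over $M(J)/J$, so it suffices to lift $\tau\psi$ to some $M(J)/J_n$. Since $\alpha$ is semiprojective, it is enough to find $\chi:H\to M(J)/J$ with $\chi\alpha=\tau\psi$.

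Choose a separable C\*-algebra $\mathcal B\subset C_b([0,\infty),B)$ that contains the constants and, for each $h\in H$, a lift $b_h$ of $s\mapsto\psi\theta_s(h)$. Fix a dense sequence $(b_i)$ in $\mathcal B$ that includes a dense set of constants. Choose $s_k\uparrow\infty$ so slowly that $\|b(s_{k+1})-b(s_k)\|\to0$ for all $b\in\mathcal B$.

Choose a quasicentral approximate unit $(e_k)$ of $J$ with $e_0=0$ and $e_{k+1}e_k=e_k$, and put $\Delta_k=(e_{k+1}-e_k)^{1/2}$. We can arrange that, for $k\ge2$ and $i\le k$,
$$\|[\Delta_k,b_i(s_k)]\|\le2^{-k},\qquad \|(1-e_{k-1})b_i(s_k)\|\le\|b_i(s_k)+J\|+2^{-k}.\tag{2}$$
Using strict convergence, define a completely positive contraction
$$\Phi:\mathcal B\to M(J)/J,\qquad \Phi(b)=\sum_k\Delta_kb(s_k)\Delta_k+J .$$

We have $\sum\Delta_k^2=1$, and $\Delta_k\Delta_l=0$ for $|k-l|>1$. If $\|x_k\|\to0$ and $d$ is fixed, then $\sum_k\Delta_kx_k\Delta_{k+d}$ converges in norm and so lies in $J$. Now $\Phi(b)\Phi(b')-\Phi(bb')$ is represented by
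$$\sum_{|k-l|\le1}\Delta_k\,b(s_k)\big[\Delta_k\Delta_l\,b'(s_l)-b'(s_k)\Delta_k\Delta_l\big]\Delta_l ,$$
and the bracket tends to $0$. Thus $\Phi$ is a homomorphism.

By the first estimate in (2), $\Phi(b)=\tau(b+J)$ for constant $b$. By the second estimate and $\Delta_ke_{k-1}=0$, we have $\Phi(b)=0$ whenever $\|b(s)+J\|\to0$. Hence $\chi(h)=\Phi(b_h)$ is a well-defined homomorphism, and $\chi\alpha=\tau\psi$. ∎

## 4. Staircase pairs

### Definitions

Let $\iota_0:F_0\to F$ and $\iota_1:F_1\to F$ be unital homomorphisms of finite-dimensional algebras whose ranges together generate $F$. The associated *block* is the complex
$$C=\{(f,y_0,y_1)\in C([0,1],F)\oplus F_0\oplus F_1:\ f(0)=\iota_0(y_0),\ f(1)=\iota_1(y_1)\}.$$
The central element $t=(\mathrm{id},0,1)$ makes $C$ a $C[0,1]$-algebra. Its fibres are $F_0$ at $0$, $F_1$ at $1$, and $F$ elsewhere. For $c=(f,y_0,y_1)$ put $\operatorname{osc}(c)=\max_{x,x'}\|f(x)-f(x')\|$.

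Every complex (1) has a block structure in which a given finite set has arbitrarily small oscillation. To see this, divide $[0,1]$ into $2m\ge4$ equal intervals, each oriented from its even endpoint to its odd one. Take $F=Q^{2m}$. Let $F_1$ record the values at the odd points, and let $F_0$ record $z$ and the values at the interior even points.

Let $\mathcal R$ be the monoid of continuous maps $[0,1]\to[0,1]$ that fix $0$ and $1$. For $\varphi\in\mathcal R$ put $\varphi^*(f,y_0,y_1)=(f\circ\varphi,y_0,y_1)$. For a homomorphism $\pi$ on $C$ put $\pi^\varphi=\pi\circ\varphi^*$. Let
$$\kappa(x)=\max(0,2x-1),\qquad\lambda(x)=\min(1,2x).$$

**Definition.** Homomorphisms $\pi,\sigma:C\to B$ form a *staircase pair* if $(\pi,\sigma)=(\rho^\kappa,\rho^\lambda)$ for some homomorphism $\rho:C\to B$.

We record three properties.

**(S1)** The algebra generated by $\kappa^*C$ and $\lambda^*C$ contains $1$ and $t=(\kappa^*t+\lambda^*t)/2$. It also maps onto every fibre, so it equals $C$. Therefore $(\pi,\sigma)$ is a staircase pair exactly when $\pi*\sigma$ kills the kernel of $\kappa^**\lambda^*:C*C\to C$. In particular, the condition can be checked in any separating family of representations.

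**(S2)** If $(\pi,\sigma)$ is a staircase pair, so is $(\pi^\varphi,\sigma^\psi)$ for all $\varphi,\psi\in\mathcal R$. Indeed, replace $\rho$ by $\rho^\omega$, where $\omega=(\varphi\circ\kappa+\psi\circ\lambda)/2$. In particular, $(\rho^\chi,\rho^\lambda)$ is a staircase pair whenever $\chi\in\mathcal R$ vanishes on $[0,\frac12]$.

**(S3)** A staircase pair satisfies $\|\pi(c)-\sigma(c)\|\le\operatorname{osc}(c)$. Likewise $\|\pi^\varphi(c)-\pi(c)\|\le\operatorname{osc}(c)$.

There are two natural maps from cones into $C$:
$$C_0((0,1],F_1)\ni h\mapsto(\iota_1\circ h,\,0,\,h(1)),$$
$$C_0((0,1],F_0)\ni h\mapsto(\iota_0\circ h(1-\cdot),\,h(1),\,0).$$
Their ranges generate $C$, again by considering fibres. Write $\pi_+$ and $\pi_-$ for their respective compositions with $\pi$.

Let $Y$ be finite-dimensional. For homomorphisms $\alpha,\beta:C_0((0,1],Y)\to B$, write $\alpha\prec\beta$ if
$$\beta(k)\alpha(h)=\alpha(k(1)h)\quad\text{for all }h,k.$$
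This relation is preserved under reparametrization by $\mathcal R$. A staircase pair satisfies $\pi_+\prec\sigma_+$ and $\sigma_-\prec\pi_-$.

Let $\varphi_0$ be $0$ on $[0,\frac13]$, $1$ on $[\frac23,1]$, and linear in between. To *shrink* a homomorphism $\pi$ is to replace it by $\pi^{\varphi_0}$. Put $\nu=\varphi_0\circ\varphi_0$.

### Lifting after shrinking

**Lemma 4.1.** *Let $B$ be unital, and let $\alpha,\beta:C_0((0,1],Y)\to B$ satisfy $\alpha\prec\beta$ modulo $J$. Let $I$ be the ideal generated by $\operatorname{im}\alpha$ in $C^*(\operatorname{im}\alpha,\operatorname{im}\beta)$. Eventually there is a unitary $W\in1+(I\cap J)$ with*
$$\operatorname{Ad}W\circ\alpha^{\varphi_0}\prec\beta^{\varphi_0}.$$

*Proof.* Choose a finite group $\mathcal G$ of unitaries that spans $Y$. Choose positive contractions $h_j,k_j\in C_0(0,1]$, for $j\ge0$, such that
$$h_jh_{j+1}=h_{j+1},\quad h_j|_{[1/3,1]}=1,\qquad k_jk_{j+1}=k_j,\quad k_j(1)=1,\quad k_j|_{[0,2/3]}=0 .$$
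Put
$$\varepsilon_j(\alpha)=\max_{g\in\mathcal G}\|\beta(k_jg)\alpha(h_j)-\alpha(h_jg)\|.$$

*Claim.* If $\varepsilon=\varepsilon_j(\alpha)\le1$, there is a skew-adjoint $Z\in I\cap J$ with $\|Z\|=O(\varepsilon)$ and $\varepsilon_{j+2}(\operatorname{Ad}e^Z\circ\alpha)=O(\varepsilon^2)$. The implied constants are absolute.

Put $a=\alpha(h_{j+1})$ and $X_g=\beta(k_{j+1}g)\alpha(h_{j+1}g^*)$. The definition of $\varepsilon$ gives
$$\|(1-\beta(k_j))\alpha(h_{j+1}g^*)\|\le\varepsilon,\qquad\|\beta(k_jg)\alpha(h_{j+1}g^*)-a\|\le\varepsilon .$$
Hence $\|X_g-a\|\le2\varepsilon$. Since $1-k_{j+1}^2\le(1-k_j)^2$, we also have $\|a^2-X_g^*X_g\|\le\varepsilon^2$.

Let $T$ be the average of the $X_g$, and put $E=T-a\in I\cap J$. Expanding $X_g^*X_g$ about $a$ and averaging gives
$$aE+E^*a=O(\varepsilon^2).$$
Set
$$Z=E-E^*-\tfrac12(aE-E^*a).$$
For $b=\alpha(h_{j+2}g)$ we have $ab=b$, so $Zb=Eb-\frac12(aE+E^*a)b$. Therefore
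$$e^Z\alpha(h_{j+2}g)=T\alpha(h_{j+2}g)+O(\varepsilon^2).$$
Translation invariance of the average gives the exact identity
$$\beta(k_{j+2}g)\,T\alpha(h_{j+2})=T\alpha(h_{j+2}g).$$
The last two formulas prove the claim.

Eventually $\varepsilon_0(\alpha)$ is as small as we like. Iterating the claim then gives a norm-convergent product $W$ of unitaries in $1+(I\cap J)$. The map $\alpha'=\operatorname{Ad}W\circ\alpha$ satisfies $\varepsilon_{2m}(\alpha')\to0$.

Suppose that $h$ vanishes on $[0,\frac13]$. By linearity, $\beta(k_{2m}y)\alpha'(h)\to\alpha'(yh)$ for every $y\in Y$. If $k$ is constantly $y$ on $[\frac23,1]$, then
$$\beta(k)\alpha'(h)=\lim_m\beta(k)\beta(k_{2m})\alpha'(h)=\lim_m\beta(k_{2m}y)\alpha'(h)=\alpha'(yh).$$
This proves the lemma. ∎

**Proposition 4.2.** *Let $C$ be a block and $\pi,\sigma:C\to B$ homomorphisms. Let $v\in B/J$, and suppose that modulo $J$ we have $v^*v=\pi(1)$ and $(\operatorname{Ad}v\circ\pi,\sigma)$ is a staircase pair. Eventually $v$ has a lift $V$ such that $V^*V=\pi(1)$ and $(\operatorname{Ad}V\circ\pi^\nu,\sigma^\nu)$ is a staircase pair.*

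*Proof.* We pass to quotients $B/J_n$ finitely many times without changing notation. Lift $v$ to a partial isometry from $\pi(1)$ to $\sigma(1)$, conjugate $\pi$ by it, and cut down by $\sigma(1)$. We may thus assume that $\pi$ and $\sigma$ are unital and form a staircase pair modulo $J$. It suffices to obtain a staircase pair by shrinking both maps twice and conjugating either map by unitaries in $1+J$.

*Step 1.* Apply Lemma 4.1 to $(\pi_+,\sigma_+)$. After conjugating $\pi$ and shrinking both maps, we have $\pi_+\prec\sigma_+$.

*Step 2.* Now $\sigma(1-t)\pi(t)=0$. So $\pi(t)$ annihilates $\operatorname{im}\sigma_-$, and it commutes with $\operatorname{im}\pi_-$. Apply Lemma 4.1 to $(\sigma_-,\pi_-)$. For the resulting unitary $W$, the element $\pi(t)$ annihilates $W-1$ on both sides. Hence $W$ and $W^*$ act as units on $\operatorname{im}\pi_+$, and conjugating $\sigma$ by $W$ preserves $\pi_+\prec\sigma_+$. After this conjugation and a second shrinking,
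$$\pi_+\prec\sigma_+\quad\text{and}\quad\sigma_-\prec\pi_- .\tag{3}$$

*Step 3.* Let $E=C^*(\pi(C),\sigma(C))$. Let $N\subset E\cap J$ be the image of the kernel in (S1); it is an ideal of $E$. By (3), the elements $a=\pi(t)$ and $b=\sigma(1-t)$ are central in $E$, and $ab=0$.

Consider an irreducible representation of $E$ in which $a$ is a scalar $x>0$. In it, $\sigma$ factors through the fibre at $1$, and $\pi=\pi_x\circ\mathrm{ev}_x$ for a representation $\pi_x$ of the fibre at $x$. By (3), $\rho=\pi_x\circ\mathrm{ev}_{(1+x)/2}$ exhibits the pair as a staircase pair. So this representation kills $N$. The case $b>0$ is symmetric. Hence $aN=bN=0$.

It follows that in $M(N)$ the maps $\pi$ and $\sigma$ factor through unital homomorphisms $\pi_0:F_0\to M(N)$ and $\sigma_1:F_1\to M(N)$. Modulo $N$ the pair is a staircase pair. The corresponding map $C\to M(N)/N$ kills $\kappa^*t$ and $1-\lambda^*t$, so it factors through the fibre at $\frac12$. This gives $\bar\mu:F\to M(N)/N$ with $\bar\mu\iota_0=\pi_0$ and $\bar\mu\iota_1=\sigma_1$ modulo $N$.

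The ideals $N_n=N\cap J_n$ have dense union in $N$. For large $n$, there are therefore a unital lift $\mu:F\to M(N)/N_n$ and unitaries $W_0,W_1\in1+N/N_n$ with
$$\operatorname{Ad}W_0\circ\pi_0=\mu\iota_0,\qquad\operatorname{Ad}W_1\circ\sigma_1=\mu\iota_1 .$$
The algebra $E/N_n$ embeds in $E/N\oplus M(N)/N_n$. The pair $(\operatorname{Ad}W_0\circ\pi,\operatorname{Ad}W_1\circ\sigma)$ is a staircase pair in both summands. By (S1) it is one in $E/N_n$, and hence in $B/J_n$. ∎

### The semiprojective models

An *$\mathcal R$-action* on a unital algebra $D$ is a family of unital endomorphisms $\varphi_D$, for $\varphi\in\mathcal R$. We require that the identity acts trivially, that $\varphi_D\psi_D=(\psi\circ\varphi)_D$, and that $\varphi\mapsto\varphi_D(d)$ is continuous for the uniform topology. A homomorphism $r$ from a block to $D$ is *equivariant* if $\varphi_D\circ r=r^\varphi$ for all $\varphi$.

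**Theorem 4.3.** *Let $D$ be a separable unital semiprojective algebra with an $\mathcal R$-action. Let $r_i,s_i:C_i\to D$ be finitely many equivariant homomorphisms from blocks. Let $H$ be the universal unital C\*-algebra generated by a unital image of $D$, homomorphisms $\sigma_i$ on $C_i$, and partial isometries $v_i,w_i$, subject to the following relations:*

* *$v_i^*v_i=r_i(1)$ and $w_i^*w_i=s_i(1)$;*
* *$(\operatorname{Ad}v_i\circ r_i,\sigma_i)$ and $(\operatorname{Ad}w_i\circ s_i,\sigma_i)$ are staircase pairs.*

*Then $H$ is semiprojective.*

*Proof.* The algebra $H$ exists by (S1). By (S2), the action extends to $H$: it sends $\sigma_i$ to $\sigma_i^\varphi$ and fixes $v_i$ and $w_i$.

We claim that the endomorphism $\nu_H$ is semiprojective. Given $\psi:H\to B/J$, lift the unit and cut down by it. Lift the homomorphisms on the semiprojective algebras $D$ and $C_i$. Then apply Proposition 4.2 to each $\psi(v_i)$ and each $\psi(w_i)$. The resulting partial isometries, together with the lifted homomorphisms reparametrized by $\nu$, define a lift of $\psi\nu_H$.

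For $0<\varepsilon\le1$, the map $\nu_\varepsilon=(1-\varepsilon)\nu+\varepsilon\,\mathrm{id}$ is a homeomorphism of $[0,1]$, and its inverse depends continuously on $\varepsilon$. Moreover,
$$\|\nu\circ\nu_\varepsilon^{-1}-\mathrm{id}\|=\|\nu-\nu_\varepsilon\|\le\varepsilon .$$
Thus $(\nu_\varepsilon^{-1})_H\,\nu_H\to\mathrm{id}_H$ as $\varepsilon\to0$, and Proposition 3.1 applies. ∎

## 5. Proofs of Theorem A and Corollary B

We first replace arbitrary homomorphisms by equivariant ones.

**Lemma 5.1.** *Let $r_1,\dots,r_m$ be homomorphisms from blocks into a complex $D$. Let $X\subset D$ be finite and let $\varepsilon>0$. There are an $\mathcal R$-action on $D$, a unital endomorphism $\omega$ of $D$, and equivariant homomorphisms $r_i'$ such that:*

* *each $(r_i',\omega\circ r_i^\lambda)$ is a staircase pair;*
* *$\omega$ and all the $\varphi_D$ move the elements of $X$ by less than $\varepsilon$.*

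*Proof.* Write $D$ as in (1). Matrices have finite spectrum. By compactness, there are points $0=x_0<\dots<x_p=1$ and numbers $c_1,\dots,c_p\in(\frac12,1)$ such that $c_j$ avoids the spectra of all the $r_i(t)(x)$ for $x\in[x_{j-1},x_j]$. Choose $c_0=c_{p+1}\in(\frac12,1)$ avoiding the spectra of the $Q_0$-components of all the $r_i(t)$. Let $\chi_j$ be the indicator function of $(c_j,1]$.

Choose short, disjoint, nondegenerate closed intervals $I_j\ni x_j$ in $[0,1]$. Let $q:[0,1]\to[0,1]$ collapse $I_j$ to $x_j$ and be affine on the gaps. Put $\omega(g,z)=(g\circ q,z)$.

For $y$ in the gap between $I_{j-1}$ and $I_j$, put $\chi^y=\chi_j$. On $I_j$, let $\chi^y$ interpolate affinely from $\chi_j$ to $\chi_{j+1}$. Define
$$r_i'(c)(y)=r_i\big((\chi^y)^*c\big)(q(y)),$$
and use $\chi_0$ for the $Q_0$-component.

This formula depends only on the values of $\chi^y$ on the relevant spectrum, which avoids the jumps. Locally in $y$, we may therefore replace the $\chi_j$ by elements of $\mathcal R$ that vanish on $[0,\frac12]$. It follows that $r_i'$ is a well-defined homomorphism into $D$. By (S1) and (S2), $(r_i',\omega\circ r_i^\lambda)$ is a staircase pair.

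Give each $I_j$ an affine coordinate $s\in[0,1]$, oriented so that $\chi^s$ is nondecreasing in $s$. Then $\chi^s$ takes only the values $0,s,1$, and $\varphi\circ\chi^s=\chi^{\varphi(s)}$. Let $\varphi$ act by $s\mapsto\varphi(s)$ on each $I_j$ and trivially elsewhere. This defines an action on $D$ for which the $r_i'$ are equivariant. The estimates on $X$ hold if the $I_j$ are short enough. ∎

**Proof of Theorem A(1).** Let $A$ be the HNN extension. It is the limit of the HNN extensions obtained by keeping the first $k$ indices and replacing each $C_i$ by its $k$-th approximating complex. By (III), we may assume that there are finitely many $C_i$ and that each is a complex.

Write $A_0=\varinjlim D_n$ with $D_n$ complexes, and let $\psi_n:D_n\to A_0\to A$ be the natural maps. Let $j:A_0\to\prod D_n/\bigoplus D_n$ be the canonical homomorphism. By semiprojectivity, lift $jr_i$ and $js_i$ to sequences of homomorphisms $r_{i,n},s_{i,n}:C_i\to D_n$. Fix a dense sequence $(a_l)$ in $A_0$ and representatives $(a_{l,n})_n$ of $j(a_l)$. Fix dense sequences $(c_{i,l})_l$ in $C_i$ with $c_{i,1}=1$.

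Now fix $N$. Choose block structures on the $C_i$ with $\operatorname{osc}(c_{i,l})<1/N$ for $l\le N$. For each $n$, apply Lemma 5.1 to all the $r_{i,n}$ and $s_{i,n}$, with $\varepsilon=1/n$ and
$$X=\{a_{l,n},\ r_{i,n}(c_{i,l}),\ s_{i,n}(c_{i,l}):\ l\le n,\ \text{all } i\}.$$
We obtain $\omega_n$, an action on $D_n$, and equivariant maps $r'_{i,n},s'_{i,n}$. Let $H_n$ be the semiprojective algebra of Theorem 4.3 for these data.

*Maps from $H_n$ to $A$.* We have $\psi_n\omega_nr_{i,n}\to r_i$ and $\psi_n\omega_ns_{i,n}\to s_i$ pointwise in $A$. Put $\sigma_{i,n}=\psi_n\omega_nr_{i,n}^\lambda$. Then $(\psi_nr'_{i,n},\sigma_{i,n})$ is a staircase pair for each $n$. Since $\operatorname{Ad}u_i\circ s_i=r_i$, the sequences $(\operatorname{Ad}u_i\circ\psi_ns'_{i,n})_n$ and $(\sigma_{i,n})_n$ define a staircase pair in $A_\infty$.

Apply Proposition 4.2 with $B=\prod A$ and $J=\bigoplus A$. It gives partial isometries $u_{i,n}\to u_i$ such that, for large $n$, the assignments
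$$d\mapsto\psi_n(\nu_{D_n}(d)),\qquad\sigma_i\mapsto\sigma_{i,n}^\nu,\qquad v_i\mapsto\sigma_{i,n}(1),\qquad w_i\mapsto u_{i,n}$$
define a unital homomorphism $k_n:H_n\to A$. Put $U_i=v_i^*w_i\in H_n$. Choose $n=n(N)\ge N$ so large that
$$\|k_n(a_{l,n})-a_l\|<1/N\quad(l\le N),\qquad\|k_n(U_i)-u_i\|<1/N.\tag{4}$$

*Approximate maps from $A$ to $H_n$.* By (S3) and the choice of $X$, the following estimates hold in $H_{n(N)}$ for $l\le N$:
$$\|U_i^*U_i-s_{i,n}(1)\|\le1/N,\qquad\|U_is_{i,n}(c_{i,l})U_i^*-r_{i,n}(c_{i,l})\|\le8/N .$$
As $N$ varies, the map $j$ and the elements $U_i$ therefore define a homomorphism
$$A\to\textstyle\prod_NH_{n(N)}\big/\bigoplus_NH_{n(N)} .$$
By (4), its composition with $(k_{n(N)})_N$ is the constant embedding. Lemma 2.1(a) gives $A\in\mathcal S$. ∎

**Proof of Theorem A(2).** Take $A_0=A_1\oplus A_2$, and let $r$ and $s$ map $C$ into the two summands. The HNN extension is $M_2(A_1*_CA_2)$. Apply part (1) and Lemma 2.1(c). ∎

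**Proof of Theorem A(3).** Let $\alpha_i$ be the automorphisms of $A$ given by the free generators. Define unital homomorphisms $r_i,s_i:A^+\to M_2(A^+)$ by
$$s_i(a)=\operatorname{diag}(a,0),\qquad r_i(a)=\operatorname{diag}(\alpha_i(a),0)\qquad(a\in A).$$
The HNN extension is $M_2(A')$, where $A'$ is universal for a unital image of $A^+$ and the entries of unitary $2\times2$ matrices $U_i$ satisfying
$$U_i\operatorname{diag}(a,0)=\operatorname{diag}(\alpha_i(a),0)\,U_i\qquad(a\in A).\tag{5}$$
By part (1) and Lemma 2.1(c), $A'\in\mathcal S$.

Let $x_i$ be the upper left entry of $U_i$. Relation (5) and unitarity give
$$x_ia=\alpha_i(a)x_i,\qquad x_i^*x_ia=a=x_ix_i^*a .$$
So in a faithful representation of $A'$, the $x_i$ restrict to unitaries on the essential subspace of $A$, where they implement the $\alpha_i$. Put $P=(A\rtimes\mathbb F)^+$, and let $u_i$ be the canonical unitary multipliers of $A\rtimes\mathbb F$. We obtain a unital homomorphism $j:P\to A'$ with $j(a)=a$ and $j(au_i)=ax_i$.

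Let $(e_n)$ be an approximate unit of $A$, and put $y=u_ie_n$. The unitaries
$$\begin{pmatrix}y&(1-yy^*)^{1/2}\\(1-y^*y)^{1/2}&-y^*\end{pmatrix}\in M_2(P)$$
satisfy (5) asymptotically as $n\to\infty$. They define $k:A'\to P_\infty$, and $kj$ is the constant embedding. By Lemma 2.1(b) and (III), $A\rtimes\mathbb F\in\mathcal S$.

The assertions of Theorem A about shape domination and surjective connecting maps follow from (III). ∎

**Proof of Corollary B.** (1) The crossed products, including $C(\mathbb T^2)=C(\mathbb T)\rtimes_{\mathrm{id}}\mathbb Z$, are covered by Theorem A(3). The Baumslag–Solitar algebras are HNN extensions with $A_0=C_1=C(\mathbb T)$.

The unitization of $C_0(\mathbb R)\rtimes_{\mathrm{id}}\mathbb Z$ is $C(Y)$, where $Y$ is a two-sphere with two points identified. By the proof of A(3), $C(Y)\in\mathcal S$. Since $Y\simeq S^2\vee S^1$, the algebra $C(S^2)$ is homotopy dominated, and hence shape dominated, by $C(Y)$.

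(2) We use two known facts.

* Separable nuclear subalgebras of nuclear cones are homotopy symmetric [DP].
* Separable, stable, homotopy symmetric algebras that are E-equivalent are shape equivalent [DL, D].

Let $A$ be as in the statement, and put $G=K_0(A)\oplus K_1(A)$. This abelian group has a presentation with nonnegative coefficients. The generators are $e_g$ for $g\in G$, and the relators are $e_0$ and $e_f+e_g+e_h$ for $f+g+h=0$.

Let $R$ be the set of relators. Embed $c_0(R)$ in $c_0(G,\mathbb K)$ by sending its minimal projections to mutually orthogonal projections whose ranks are the coefficients of the relators. Let $I$ be the mapping cone of this embedding. Then $K_1(I)=G$, and $I$ is a subalgebra of a nuclear cone.

The algebra $I'=c_0\otimes\mathbb K\otimes I$ is a limit of mapping cones of homomorphisms between finite-dimensional algebras, so $(I')^+\in\mathcal N$. By Theorem A(3), $B=I'\otimes C(\mathbb T)$ lies in $\mathcal S$. It is stable, type I and homotopy symmetric.

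Each K-group of $B$ has $\bigoplus_{\mathbb N}G$ as a direct summand, so $K_*(A\oplus B)\cong K_*(B)$. By the UCT and the facts above, $A\oplus B$ is shape equivalent to $B$. Its retract $A$ lies in $\mathcal S$ by (III). ∎

## 6. Proof of Theorem D

The use of projective representations to obstruct the LLP is due to Ioana, Spaas and Wiersma [ISW]. Here we combine it with a spectral gap that persists in the terms of an inductive system.

### A persistent gap

Let $\Omega$ be the standard symplectic form on $\mathbb Z^4$. Give $\mathbb Z^4\times\mathbb Z$ the product
$$(v,m)(w,n)=(v+w,\ m+n+\Omega(v,w)),$$
and let $G$ be its semidirect product with $\mathrm{Sp}_4(\mathbb Z)$. The element $z=(0,1)$ is central, and $G/\langle z\rangle=\Gamma$.

The group $\Gamma$ has property (T), being a lattice in $\mathbb R^4\rtimes\mathrm{Sp}_4(\mathbb R)$ [BHV, §§1.5, 1.7]. Since $z^2$ is a commutator, $G$ has finite abelianization. So the central extension $G$ also has property (T) [BHV, Theorem 1.7.11].

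Fix a finite symmetric generating set $S\ni z$ of $G$, and write $\mathbb E_s$ for the average over $S$. There is $\delta\in(0,1)$ such that $\mathbb E_s\,s$ has spectrum in $[-1,1-\delta]\cup\{1\}$ in every unitary representation of $G$. Choose $0<\varepsilon<\min(\delta/2,2/|S|)$ with
$$2\varepsilon+4\varepsilon^{1/4}\delta^{-1/2}\le\delta/4 .$$

Suppose that $C^*(\Gamma)=\varinjlim D_k$. Represent $G$ in $C^*(\Gamma)^+=C^*(\Gamma)\oplus\mathbb C$ by the sum of the universal and trivial representations of $\Gamma$.

For large $k$, choose unitaries $x_s\in D_k^+$, with $x_z=1$, whose images in the limit are close to those of the elements $s\in S$. Map them forward through the system, and consider
$$y=\operatorname{Re}\,\mathbb E_s\,x_s\otimes s\ \in\ D_k^+\otimes_{\max}C^*(G).$$
Maximal tensor products commute with inductive limits. So if the approximation is close enough, then for all large $k$,
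$$\operatorname{sp}(y)\subset[-1,1-\delta/2]\cup[1-\varepsilon,1].\tag{6}$$
Let $p$ be the spectral projection of $y$ for $[1-\varepsilon,1]$. We may also assume that the image of $p$ in the limit is at distance less than $1$ from the projection onto the $G$-invariant vectors. Fix such a $k$ and put $D=D_k^+$. It suffices to prove both assertions for $D$.

### K-theory

Let $\pi$ and $\sigma$ be finite-dimensional irreducible representations of $\Gamma$, and regard $\pi$ as a representation of $D$. By Schur's lemma, $(\pi\otimes\bar\sigma)(p)$ has rank $1$ if $\pi\cong\sigma$ and rank $0$ otherwise. Hence the classes of the projections $(\mathrm{id}\otimes\bar\sigma)(p)$ are linearly independent in $K_0(D)$. There are infinitely many of them, because $\Gamma$ is infinite and residually finite.

### The local lifting property

For a representation $\sigma:G\to U(d)$, put
$$f(\sigma)=\max\operatorname{sp}\big((\mathrm{id}\otimes\bar\sigma)(y)\big),\qquad m(\sigma)=\sup_\phi\ \mathbb E_s\operatorname{Re}\operatorname{tr}\big(\phi(x_s)\sigma(s)^*\big).$$
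Here $\phi$ ranges over the unital completely positive (u.c.p.) maps $D\to M_d$, and $\operatorname{tr}$ is the normalized trace. Evaluating $(\phi\otimes\bar\sigma)(y)$ in the maximally entangled state shows that $m(\sigma)\le f(\sigma)$.

**Claim 1.** *If $\sigma$ is irreducible and $f(\sigma)\ge1-\varepsilon$, then $m(\sigma)\ge1-\delta/4$.*

Represent $D$ faithfully on an infinite-dimensional Hilbert space $\mathcal H$. Let $x_s\otimes\bar\sigma(s)$ act on Hilbert–Schmidt operators $\eta:\mathbb C^d\to\mathcal H$ by $\eta\mapsto x_s\eta\sigma(s)^*$. Choose a unit vector $\eta$ with $\langle y\eta,\eta\rangle\ge1-2\varepsilon$. Then
$$\mathbb E_s\|x_s\eta-\eta\sigma(s)\|_2^2\le4\varepsilon .$$

Write $\eta=Ta$, where $a=|\eta|$ and $T$ is an isometry. By the Powers–Størmer inequality,
$$\|a-\sigma(s)^*a\sigma(s)\|_2^2\le\|a^2-\sigma(s)^*a^2\sigma(s)\|_1\le2\|x_s\eta-\eta\sigma(s)\|_2 .$$
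So the average of the left side is at most $4\sqrt\varepsilon$. The spectral gap and irreducibility give $\operatorname{dist}_2(a,\mathbb C1)^2\le2\sqrt\varepsilon/\delta$.

Since $a$ is a positive unit vector, it follows that $\|a-d^{-1/2}1\|_2\le2\varepsilon^{1/4}\delta^{-1/2}$. Thus $\xi=d^{-1/2}T$ is within this distance of $\eta$. Taking $\phi=T^*(\cdot)T$, we get $m(\sigma)\ge\langle y\xi,\xi\rangle\ge1-\delta/4$.

**Claim 2.** *Suppose that $D$ has the LLP, and that the normalized characters of $\sigma_n$ and $\sigma_n'$ have the same pointwise limit. Then $\lim_{\mathcal U}m(\sigma_n)\le\lim_{\mathcal U}m(\sigma'_n)$ for every free ultrafilter $\mathcal U$.*

The two sequences define representations $\sigma$ and $\sigma'$ in tracial matrix ultraproducts $\mathcal M$ and $\mathcal M'$. There is a trace-preserving isomorphism $\sigma(G)''\cong\sigma'(G)''$ that sends $\sigma(g)$ to $\sigma'(g)$.

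Almost optimal maps for the $m(\sigma_n)$ give a u.c.p. map $D\to\mathcal M$. Compose it with the trace-preserving expectation onto $\sigma(G)''$ and then with this isomorphism. The resulting map $\phi:D\to\mathcal M'$ satisfies
$$\mathbb E_s\operatorname{Re}\operatorname{tr}(\phi(x_s)\sigma'(s)^*)=\lim_{\mathcal U}m(\sigma_n).$$
By the LLP, the restriction of $\phi$ to $\operatorname{span}\{1,x_s,x_s^*\}$ lifts to a sequence of u.c.p. maps into the matrix algebras. These extend to $D$ by Arveson's theorem, which proves the claim.

**Claim 3.** *For even $n$ and $0\le j\le n/2$, there are finite-dimensional irreducible representations $\sigma_{n,j}$ of $G$ with $\sigma_{n,j}(z)=e^{2\pi ij/n}$, such that $\max_j|\operatorname{tr}\sigma_{n,j}(g)|\to0$ for every $g\notin\langle z\rangle$.*

Let $G_n$ be the image of $G$ under reduction modulo $n$. Let $c_n(g)$ be the size of the conjugacy class of $g$ in $G_n/\langle z\rangle$. Every nontrivial conjugacy class of $\Gamma$ is infinite, so $c_n(g)\to\infty$ for $g\notin\langle z\rangle$.

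Let $\tau$ be the normalized character of the representation of $G_n$ induced from $z\mapsto e^{2\pi ij/n}$. It vanishes off $\langle z\rangle$. It is a convex combination $\sum_\sigma p_\sigma\operatorname{tr}\sigma$ over irreducible representations with the required value at $z$. By Schur's lemma,
$$\sum_\sigma p_\sigma|\operatorname{tr}\sigma(g)|^2=\frac1{|G_n|}\sum_{h\in G_n}\tau(g^{-1}hgh^{-1})\le\frac1{c_n(g)} .$$
Enumerate $G\setminus\langle z\rangle$ as $(g_l)$. Some $\sigma$ in the sum satisfies
$$\sum_l2^{-l}|\operatorname{tr}\sigma(g_l)|^2\le\sum_l\frac{2^{-l}}{c_n(g_l)} .$$
Take this one as $\sigma_{n,j}$. The right side is independent of $j$ and tends to $0$, which proves the claim.

**Conclusion.** The representation $\sigma_{n,0}$ factors through $\Gamma$. As shown above, $(\mathrm{id}\otimes\bar\sigma_{n,0})(p)\ne0$, so $f(\sigma_{n,0})\ge1-\varepsilon$. On the other hand, $x_z=1$ and $\sigma_{n,n/2}(z)=-1$, so
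$$f(\sigma_{n,n/2})\le1-2/|S|<1-\varepsilon .$$
By (6), there is $j=j(n)$ with
$$f(\sigma_{n,j})\ge1-\varepsilon,\qquad f(\sigma_{n,j+1})\le1-\delta/2 .$$

Pass to a subsequence along which $j(n)/n$ converges. By Claim 3, the normalized characters of $\sigma_{n,j}$ and $\sigma_{n,j+1}$ have the same limit. If $D$ had the LLP, Claims 1 and 2 would give
$$1-\delta/4\le\lim_{\mathcal U}m(\sigma_{n,j})\le\lim_{\mathcal U}m(\sigma_{n,j+1})\le1-\delta/2,$$
a contradiction. ∎
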